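# The Limits of Tractability for Realizing Temporal Reachability Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reachability graph of a temporal graph records which ordered pairs of vertices are joined by a time-respecting path. Erlebach, Michail and Morawietz (ESA 2025) proved that recognizing these digraphs is NP-complete in all six undirected settings. They began to classify the problem by the structure of the *solid graph*, whose edges are the pairs that must reach each other. For the four non-strict settings they asked whether small feedback vertex set number, small treedepth, or the absence of triangles makes the problem tractable.

We answer these questions negatively. There is a constant $c$ such that all six variants are NP-complete on bipartite solid graphs with at most $c$ vertices on one side. In contrast, all six variants can be solved in time $2^{2^{O(\Delta^2 w)}}n^{O(1)}$ on solid graphs of treewidth $w$ and maximum degree $\Delta$. Under the Exponential Time Hypothesis, the double-exponential dependence on $w$ is necessary already for $\Delta=6$. These results yield a dichotomy for graph classes closed under topological minors. Unless P = NP, the problem is polynomial on all bounded blow-ups of such a class if and only if the class has bounded treewidth and bounded degree.

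## 1 Introduction

In a temporal graph each edge is available only at certain times, and a path must use its edges in chronological order. The resulting reachability relation need not be symmetric or transitive. Viewed as a digraph, it is called the *reachability graph*. Casteigts, Corsini and Sarkar [3] asked which digraphs arise in this way and how hard it is to recognize them. This is the problem Reachability Graph Realizability (RGR). For undirected temporal graphs it has six variants, depending on whether paths are strict and on which labelings are allowed.

Erlebach, Michail and Morawietz [8] proved that all six variants are NP-complete. They then asked what structure makes the problem easy. Only pairs that are required to reach each other can be joined by an edge, and these pairs form the *solid graph* of the instance. They showed that RGR is fixed-parameter tractable for the feedback edge set number of the solid graph. For the two strict variants they also proved NP-hardness on triangle-free solid graphs, and W[2]-hardness for feedback vertex set number and treedepth. They left these three cases open for the other four variants. For no variant was a polynomial-time algorithm on solid graphs of bounded treewidth excluded.

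Our first result excludes such algorithms on a much smaller class. All six variants are NP-complete when the solid graph consists of a constant number of pairwise non-adjacent hubs and an independent set. This settles the three open cases. It also rules out XP algorithms for vertex cover number, treedepth, feedback vertex set number, pathwidth, treewidth and clique-width, unless P = NP.

Our second result shows that, at bounded treewidth, vertices of large degree are the only source of hardness: RGR is fixed-parameter tractable for treewidth plus maximum degree. The input digraph may be dense, and the number of time steps is unbounded. The running time is double-exponential in the treewidth, and our third result shows that this is unavoidable. Table 1 summarizes the results.

**Table 1.** Undirected RGR on solid graphs of treewidth $w$ and maximum degree $\Delta$.

| Restriction or parameter | Known from [8] | This paper, all six variants |
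|---|---|---|
| triangle-free | NP-hard for two variants, open for four | NP-complete even if bipartite (Theorem 6) |
| feedback vertex set number, treedepth | W[2]-hard for two variants, open for four | NP-complete at a constant value (Theorem 6) |
| vertex cover number | – | NP-complete at a constant value (Theorem 6) |
| $w+\Delta$ | – | time $2^{2^{O(\Delta^2w)}}n^{O(1)}$ (Theorem 10) |
| $w$, with $\Delta\le 6$ | – | no time $2^{2^{o(w)}}n^{O(1)}$ under ETH (Theorem 12) |

The difficulty in proving hardness is that an instance prescribes every pair of vertices, so the choices made by a solution must leave no trace in the reachability graph. We remove this difficulty with a general *masking lemma*, which turns partial specifications into exact ones. A second tool, the *folding lemma*, merges one side of a bipartite, grid-like instance into constantly many hubs without changing reachability between nearby vertices of the other side.

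**Related work.** The expressive power of the different settings was compared by Casteigts et al. [3] and Döring [6]. The proper variant of RGR is the membership problem of the gossip monoid, which Fenner, Johnson and Kambites [9] proved NP-complete. Kempe, Kleinberg and Kumar [11] studied the inference of time labels from partial reachability information. Bellitto et al. [1] minimize the number of labels when pairs can be required but not forbidden. Other realization problems prescribe travel times or distances [4, 12] or bound the stretch [13]. For the stretch problem, a double-exponential algorithm in treewidth, diameter and period is given in [15].

Three earlier ideas are related to our proofs. The gadgets of [8] keep an unlabeled edge solid by means of detours that leave early and arrive late, and masking is a systematic form of this device. Folding is inspired by the wrapping of track layouts [7]. Our lower bound encodes a large relation across a separator of logarithmic size, following the approach that Foucaud et al. [10] used to prove double-exponential lower bounds for problems in NP.

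**Organization of the paper.** Section 2 contains definitions, and Section 3 bounds the number of labels per edge. Section 4 proves the masking lemma. Section 5 proves the folding lemma and the hardness for constant vertex cover number. Section 6 gives the algorithm and its matching lower bound, and Section 7 derives the dichotomy.

## 2 Preliminaries

See [5] for parameterized complexity, tree decompositions and the Exponential Time Hypothesis (ETH). We write $[k]=\{1,\dots,k\}$ and identify a digraph with its set of arcs. Distances in $\mathbb Z^2$ are measured in the maximum norm.

A *labeling* $\lambda$ of an undirected graph assigns to each edge a finite, possibly empty, set of real labels. A *time edge* is an edge together with one of its labels. Only the order of the labels matters. To *retime* a labeling is to apply an increasing bijection of $\mathbb R$ to it. A labeling is *simple* if each edge has at most one label, *proper* if adjacent edges share no label, and *happy* if it is both.

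A *temporal walk* is a walk along time edges whose labels increase (strict case) or do not decrease (non-strict case). A temporal walk between distinct vertices contains a temporal path between them that arrives no later. The reachability graph $R(\lambda)$ consists of all pairs $(u,v)$ with $u\ne v$ and a temporal path from $u$ to $v$.

> **Reachability Graph Realizability (RGR)**
> **Input:** A loopless digraph $D$ on a set $V$ of $n$ vertices.
> **Question:** Is there a labeling $\lambda$ of an undirected graph on $V$ with $R(\lambda)=D$?

Such a labeling is a *realization* of $D$. The two *strict variants* use strict paths and allow arbitrary or simple labelings. The four *non-strict variants* use non-strict paths and allow arbitrary, simple, proper or happy labelings. Strict and non-strict paths coincide in a proper labeling, so a happy realization is valid in all six variants. All variants belong to NP [8].

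**The solid graph.** The *solid graph* of $D$ has an edge $uv$ whenever $(u,v),(v,u)\in D$. Every edge that receives a label in a realization is solid. We therefore regard realizations as labelings of the solid graph.

## 3 Basic Observations and a Bound on the Number of Labels

Both of our reductions use the following fact, which holds for strict and non-strict paths.

**Observation 1.** *If a temporal $s$–$t$ path and a temporal $s'$–$t'$ path have a common internal vertex, then there is a temporal walk from $s$ to $t'$ or from $s'$ to $t$.*

Indeed, a path that reaches the common vertex no later than the other can continue along the other.

For the algorithm we need to bound the number of labels in terms of the degree.

**Lemma 2.** *In each variant, a realizable digraph whose solid graph has maximum degree $\Delta$ has a realization with at most $4\Delta$ labels per edge.*

*Proof.* Take a realization with the fewest time edges. Let $K_{\le\tau}(u)$ consist of $u$ and all vertices that reach $u$ by time $\tau$. Define $K_{<\tau}(u)$ analogously.

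Fix $u$. For a solid neighbor $a$ of $u$, let $\tau_a$ be the earliest time at which $u$ reaches $a$. Let $\mathcal K$ be the family of all sets $K_{\le\tau_a}(a)$ and $K_{<\tau_a}(a)$, so $|\mathcal K|\le2\Delta$. We claim that each $K_{\le\tau}(u)$ is the union of $\{u\}$ and some members of $\mathcal K$.

Let $s\ne u$ reach $u$ by time $\tau$ along a path $s=v_0,\dots,v_k=u$, using $v_{j-1}v_j$ at time $t_j$. Choose the least $i$ with $u\in K_{\le t_{i+1}}(v_i)$. It exists, since $i=k-1$ qualifies. Then $a=v_i$ is a solid neighbor of $u$, and $\tau_a\le t_{i+1}$.

If $i>0$, then $t_i\le\tau_a$. Otherwise $u$ would reach $v_{i-1}$ through $a$ at time $t_i$, contrary to the choice of $i$. Hence, if paths are non-strict or $\tau_a<t_{i+1}$, we have
$$s\in K_{\le\tau_a}(a)\subseteq K_{\le\tau}(u).$$
If paths are strict and $\tau_a=t_{i+1}$, we have $s\in K_{<\tau_a}(a)\subseteq K_{\le\tau}(u)$. This proves the claim. It follows that $K_{\le\tau}(u)$ grows at most $2\Delta$ times as $\tau$ increases.

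Suppose that an edge $uv$ has more than $4\Delta$ labels. Then it has a label $\tau$ at which the set of neither endpoint grows. We show that deleting this label changes no set $K_{\le\tau}(y)$, and hence no later set.

This is immediate in the strict case. In the non-strict case, $K_{\le\tau}(y)$ is the union of the sets $K_{<\tau}(y')$ over the component of $y$ in the graph of edges with label $\tau$. For the component containing $uv$, this union equals $K_{<\tau}(u)=K_{<\tau}(v)$. After the deletion, every vertex of that component is still connected to $u$ or to $v$.

Deleting a label preserves simplicity and properness, so we have a realization with fewer time edges, a contradiction. ∎

## 4 Masks: From Partial to Exact Specifications

We would like to work with a graph $H$ in which some pairs must be reachable, some must not be, and the rest are unconstrained. We make the unconstrained pairs reachable through an auxiliary network. Each vertex of $H$ can enter this network only at the very beginning and can be reached from it only at the very end.

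**Definition 3.** A *specification* $(H,Q,B)$ consists of a bipartite graph $H$, an acyclic digraph $Q$, and a set $B$ of ordered pairs of vertices of $H$, called *demands*. The vertices of $Q$ are called *nodes*. For each $u\in V(H)$ there is a node $u^-$ without incoming arcs and a node $u^+$ without outgoing arcs, and all these nodes are distinct. The *mask* is
$$M=\{(u,w): Q\text{ has a directed path from }u^-\text{ to }w^+\}.$$
We require that:

- $M$ and $B$ are disjoint and contain no pair $(u,u)$;
- $M$ contains both orientations of every edge of $H$;
- if $(u,w),(w,u)\in M\cup B$, then $uw$ is an edge of $H$.

A labeling $\mu$ of $H$ is a *solution* if $B\subseteq R(\mu)\subseteq M\cup B$.

**The graph $G$.** Color $H$ properly with black and white. Give $u^-$ and $u^+$ the color opposite to that of $u$, and color the other nodes arbitrarily. Replace each arc of $Q$ by an undirected path, of length three if its ends have different colors and of length four otherwise. Call the resulting graph $T$. The graph $G$ is the disjoint union of $H$ and $T$, together with all edges $uu^-$ and $uu^+$. The coloring extends to a proper coloring of $G$.

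We label $T$ with distinct increasing numbers, processing the nodes in topological order. At each node, first label the last edge of each incoming path. Then, for each outgoing path in turn, label all its edges but the last in their natural order. Write $p\leadsto q$ if $p=q$ or there is a temporal $p$–$q$ path in $T$.

**Claim 4.** *For nodes $p,q$, we have $p\leadsto q$ if and only if $Q$ has a directed path from $p$ to $q$. Such a path also exists whenever $p\leadsto v\leadsto q$ for some $v\in V(T)$. Two distinct vertices that reach each other in $T$ are adjacent.*

*Proof.* Every directed path of $Q$ gives a temporal path of $T$.

Define $\pi:V(T)\to V(Q)$ by fixing the nodes, sending the first internal vertex of each subdivided arc to its tail, and sending the other internal vertices to its head. Each fiber of $\pi$ induces a tree. The only edges between fibers are the second edges of the subdivided arcs.

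Such an edge is the latest edge at its endpoint on the tail side and the earliest edge at its endpoint on the head side. A temporal path that traverses it backwards therefore consists of this edge alone, and contains no node. Every other temporal path projects to a directed walk in $Q$. This proves the first two statements.

If two non-adjacent vertices reach each other, then both paths stay in one fiber, because $Q$ is acyclic. They are then the same path of a tree, traversed in opposite directions. This is impossible for a path with at least two distinct labels. ∎

**The digraph $D$.** For $u\in V(H)$ put $\mathrm{start}(u)=u^-$ and $\mathrm{end}(u)=u^+$. For $p\in V(T)$ put $\mathrm{start}(p)=\mathrm{end}(p)=p$. For a set $B'$ of pairs of vertices of $H$, let $D[B']$ consist of all pairs $(p,q)$ of distinct vertices of $G$ such that

1. $\mathrm{start}(p)\leadsto\mathrm{end}(q)$, or
2. $\mathrm{start}(p)=u^-$ and $\mathrm{end}(q)=w^+$, where $u=w$ or $(u,w)\in B'$.

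Set $D=D[B]$. The *extension* of a labeling $\mu$ of $H$ uses $\mu$ on $H$ and the above labels on $T$. It gives all edges $uu^-$ one label smaller than all other labels, and all edges $uu^+$ one label larger than all other labels.

**Lemma 5 (Masking).** *The digraph $D$ can be computed in polynomial time and has the following properties.*

- **(a)** *The extension of a happy labeling $\mu$ of $H$ is happy. Its reachability graph contains $D$ if $B\subseteq R(\mu)$, and equals $D$ if $\mu$ is a solution.*
- **(b)** *$D$ induces $M\cup B$ on $V(H)$. If $u,w\in V(H)$ satisfy $(u,w)\notin M$ and $(u,q),(q,w)\in D$, then $q\in V(H)\cup\{u^-,w^+\}$.*
- **(c)** *The solid graph of $D$ is $G$.*
- **(d)** *In each variant, every realization of $D$ restricts to a solution on $H$.*

*Proof.* The time bound is clear from the definition.

(a) The extension is happy by construction. A temporal path can use an edge $uu^-$ only as its first edge and an edge $uu^+$ only as its last edge. The rest of the path, which may be trivial, lies in $T$ or in $H$. Paths of the first kind give exactly the pairs in condition 1. Paths of the second kind give exactly the pairs in condition 2, with $B'=R(\mu)$. So the reachability graph is $D[R(\mu)]$. The assertion follows because $D[\cdot]$ is monotone and, by Claim 4, $D[M\cup B]=D[B]$.

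(b) The first statement follows from Claim 4. For the second, let $q\in V(T)$. Since $(u,q)\in D$, either $u^-\leadsto q$ or $q$ has the form $v^+$. Since $(q,w)\in D$, either $q\leadsto w^+$ or $q$ has the form $v^-$.

If $q=v^-$, then $u^-\leadsto v^-$, which forces $v=u$. Likewise, $q=v^+$ forces $v=w$. In all other cases $u^-\leadsto q\leadsto w^+$, and Claim 4 gives $(u,w)\in M$, a contradiction.

(c) Every edge of $G$ is solid by the definition of $D$. Conversely, a solid edge within $V(H)$ belongs to $H$ by Definition 3. By (b) with $u=w$, the only solid neighbors of $u\in V(H)$ in $T$ are $u^-$ and $u^+$. Within $V(T)$, condition 2 contributes only arcs $(u^-,w^+)$, whose reverses are never in $D$. The remaining solid edges belong to $T$ by Claim 4.

(d) By (b), the restriction realizes only pairs of $M\cup B$. Take a temporal path realizing a demand $(u,w)$. Again by (b), its vertices lie in $V(H)\cup\{u^-,w^+\}$. Each of $u^-$ and $w^+$ has only one neighbor in this set, so neither is an internal vertex of the path. Hence the path lies in $H$. ∎

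## 5 Hardness for Constant Vertex Cover Number

**Theorem 6.** *There is a constant $c$ such that all six variants of RGR are NP-complete on instances whose solid graph is bipartite with at most $c$ vertices on one side. On these instances it is NP-hard to distinguish those with a happy realization from those with no realization in any variant.*

We construct a hard instance that is laid out on a grid, and then merge its black vertices into constantly many hubs. We describe the merging step first.

### 5.1 Folding

Let $G$ be a graph without isolated vertices, properly colored black and white. Let $\lambda$ be a happy labeling that labels every edge of $G$. Suppose that each vertex $v$ has a position $\mathrm{pos}(v)\in\mathbb Z^2$ and each black vertex $h$ has a rank $r(h)\in[\rho]$, such that:

- **(F1)** At each white vertex, the edges in the order of their labels lead to neighbors of strictly increasing rank.
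- **(F2)** Adjacent vertices have positions at distance at most $1$, and each position holds at most $\kappa$ vertices.

For a white vertex $x$, let $I(x)$ be the smallest interval containing the ranks of its neighbors. Put $P=4\rho(\rho+2)+1$. In this section, the distance between two vertices means the distance between their positions.

By (F1), the ranks of the black vertices increase along every temporal path. Such a path therefore has at most $2\rho$ edges, and its ends are at distance at most $2\rho$.

**Lemma 7 (Folding).** *Let $D\subseteq R(\lambda)$ be a digraph with solid graph $G$. One can compute in polynomial time a digraph $D^*$, whose vertices are the white vertices and at most $\kappa\rho P^2$ hubs, with the following properties.*

- **(a)** *Every arc of $D$ between white vertices belongs to $D^*$. Conversely, let $x,y,z$ be white, with $x$ and $z$ at distance at most $4\rho$. If $(x,z)\in D^*$, then $(x,z)\in D$. If $(x,y),(y,z)\in D^*$, then both arcs belong to $D$.*
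- **(b)** *Every solid edge of $D^*$ joins a white vertex to a hub. White vertices $x,y$ with $I(x)\cap I(y)=\emptyset$ have no common solid neighbor.*
- **(c)** *If deleting some labels from $\lambda$ yields a realization of $D$, then $D^*$ has a happy realization.*

*Proof.* Number the black vertices at each position with distinct elements of $[\kappa]$. Call two black vertices equivalent if they have the same rank, the same number, and positions that are congruent modulo $P$. The hubs are the equivalence classes. Each hub has a well-defined rank, and its members have distinct positions.

A *jump* is a step from a member of a hub to another member with lexicographically larger position. A *chain* is a sequence of vertices of $G$ in which each step is an arc of $D$ or a jump, and no two consecutive steps are arcs. Regard each white vertex as a class by itself. For distinct classes $X,Y$, put $(X,Y)\in D^*$ if a chain leads from a member of $X$ to a member of $Y$. A graph search computes $D^*$.

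Every internal vertex of a chain is incident with a jump and is therefore black. Jumps preserve the rank, and arcs between black vertices increase it. Hence a chain contains at most $\rho+1$ arcs, and they change the position by at most $2\rho(\rho+1)$ in total.

(a) A single arc is a chain, which gives the first statement. Now consider a chain from $x$ to $z$, or two chains from $x$ to $y$ and from $y$ to $z$. The sum of the displacement vectors of all their jumps has norm at most
$$4\rho+4\rho(\rho+1)<P.$$
Each of these vectors is a lexicographically positive element of $P\mathbb Z^2$. A nonempty sum of such vectors is again lexicographically positive, so it has norm at least $P$. Hence there are no jumps, and each chain is a single arc of $D$.

(b) A chain between different hubs contains an arc, so it increases the rank. Thus no solid edge joins two hubs. By (a) with $x=z$, a solid edge between two white vertices would be an edge of $G$, which is impossible.

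A chain from a white vertex $x$ to a hub starts with an arc to a black vertex of rank at least $\min I(x)$. A chain from a hub to $x$ ends with an arc from a black vertex of rank at most $\max I(x)$. So every solid neighbor of $x$ has its rank in $I(x)$.

(c) Let $\lambda'$ be a realization of $D$ obtained by deleting labels from $\lambda$. For each labeled edge $hx$ with $h$ black, join the hub of $h$ to $x$ by an edge with label
$$\big(r(h),\ \mathrm{pos}(h),\ \lambda(hx)\big),$$
where labels are compared lexicographically. The neighbors of $x$ have different ranks, so no parallel edges arise, and the new labeling is happy.

The order of the edges at each original vertex is preserved. At a hub, all edges of one member precede all edges of every member with larger position.

Consequently every chain gives a temporal walk in the new graph. Conversely, cut a temporal path of the new graph wherever it enters and leaves a hub along edges of different members. The pieces are temporal paths of $\lambda'$, hence give arcs of $D$, and the cuts are jumps. The new labeling therefore realizes $D^*$. ∎

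### 5.2 The Reduction

A CNF formula is *monotone* if each clause is *positive* (has only positive literals) or *negative* (has only negative literals).

**Lemma 8.** *Satisfiability of monotone formulas with nonempty clauses is NP-hard even if the input includes a planar graph $W$ of maximum degree three, with $V(W)\subseteq\mathbb Z^2$ and all edges of length $1$, and a placement of the variables and clauses on $V(W)$ such that:*

- *each vertex of $W$ holds at most six variables and clauses;*
- *each clause is placed at a neighbor of the place of each of its variables.*

*Proof.* Take a 3-CNF formula with $k$ variables and $m$ clauses. For $i\in[k]$ and $j\in[m]$, let $W$ have the vertices $\alpha_{ij}=(2i,j)$ and $\beta_{ij}=(2i+1,j)$. Join $\alpha_{ij}$ to those of $\beta_{ij},\beta_{i-1,j},\beta_{i,j-1}$ that exist. This is a subgraph of the hexagonal lattice.

Place variables $x_{ij},y_{ij}$ at $\beta_{ij}$. At $\alpha_{ij}$ place:

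- the two clauses expressing $x_{ij}\leftrightarrow x_{i,j-1}$, if $j>1$;
- the clause $\neg y_{ij}\vee y_{i-1,j}\vee L_{ij}$, where $y_{0j}$ is omitted and $L_{ij}$ consists of the literals of the $i$th variable in the $j$th clause, written using $x_{ij}$;
- the unit clause $y_{kj}$, if $i=k$.

These clauses force all copies of a variable to agree and some $L_{ij}$ to be true for each $j$. Conversely, a satisfying assignment of the original formula extends by making $y_{ij}$ true exactly when one of the first $i$ variables satisfies clause $j$.

To make the formula monotone, introduce a new variable $\bar v$ at $\beta_{ij}$ for each variable $v$ there. Replace every occurrence of $\neg v$ by $\bar v$, and then add the clause $\neg v\vee\neg\bar v$ at $\alpha_{ij}$. This preserves satisfiability. ∎

*Proof of Theorem 6.* Let $\phi$ be a formula as in Lemma 8. Color its clauses greedily so that clauses sharing a variable get different colors $\chi(C)\in[\gamma]$, where $\gamma$ is an absolute constant.

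**The specification.** The white vertices of $H$ are the variables. For each clause $C$ there are two black *clause vertices* $a_C,b_C$, both adjacent to all variables of $C$. Their *levels* are $\ell(a_C)=2\chi(C)$ and $\ell(b_C)=2\chi(C)+1$. The demands are the pairs $(a_C,b_C)$.

The mask $M$ contains both orientations of each edge. It also contains each pair $(h,h')\notin B$ of clause vertices that have a common neighbor, belong to clauses of the same sign, and satisfy $\ell(h)<\ell(h')$. The digraph $Q$ has only the nodes $u^-,u^+$, with an arc $(u^-,w^+)$ for each $(u,w)\in M$.

This is a specification. Each vertex belongs to at most $d$ pairs of $M$, for an absolute constant $d$. Let $G$ and $D$ be as in Section 4.

Give the edges of $H$ distinct labels, in increasing order of the level of their clause vertex. Let $\lambda$ be the extension of this labeling. Every demand is realized in $H$, so $D\subseteq R(\lambda)$ by Lemma 5(a).

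**Positions.** Variables and clause vertices take their positions from Lemma 8. The nodes $u^-,u^+$ are placed with $u$. The internal vertices of the path replacing $(u^-,w^+)$ are placed with a variable that is one of $u,w$ or a common neighbor of both. Adjacent vertices of $G$ then lie on equal or adjacent vertices of $W$, and (F2) holds with an absolute constant $\kappa$.

**Ranks.** Put $\rho=(2d+1)(2\gamma+2)$. For a variable $x$, set $r(x^-)=1$ and $r(x^+)=\rho$. For a clause vertex $h$, set $r(h)=(2d+1)\ell(h)$.

Every other black vertex is an internal vertex of a subdivided arc, and is adjacent to exactly one node $h^-$ or $h^+$ of a clause vertex $h$. Rank the neighbors of $h^-$ in $T$ increasingly within $[r(h)+1,r(h)+d]$, in the order of the labels at $h^-$. Rank the neighbors of $h^+$ in $T$ in the same way within $[r(h)-d,r(h)-1]$.

We check (F1) for each kind of white vertex.

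- A variable $x$ meets $x^-$, then its clause vertices by increasing level, then $x^+$.
- A node $h^-$ meets $h$ first, and a node $h^+$ meets $h$ last. Their other neighbors were ranked in label order.
- A white internal vertex of a subdivided arc meets its tail-side neighbor first. If the arc starts at some $x^-$ or ends at some $x^+$, then one of its two neighbors is that node, and the ranks increase. Otherwise the arc is $(h^-,h'^+)$ with $\ell(h)<\ell(h')$, and the ranks increase because $r(h)+d<r(h')-d$.

Let $D^*$ be the digraph of Lemma 7. Its solid graph is bipartite with at most $c=\kappa\rho P^2$ hubs on one side. We show that $D^*$ has a happy realization if $\phi$ is satisfiable, and that a realization in any variant implies satisfiability.

$(\Rightarrow)$ Fix a satisfying assignment, and choose for each clause $C$ a variable $y_C$ that satisfies it. In $H$, keep only the labels on the edges $a_Cy_C$ and $b_Cy_C$. The labeled edges form disjoint stars centered at variables, and the leaves of each star belong to clauses of one sign. All demands are realized, and every realized pair lies in $M\cup B$. By Lemmas 5(a) and 7(c), $D^*$ has a happy realization.

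$(\Leftarrow)$ Take a realization of $D^*$ in any variant. For each clause $C$, the white vertices $a_C^-,b_C^+$ form an arc of $D$, hence of $D^*$. Choose a temporal path for this arc.

The intervals $I(a_C^-)$ and $I(b_C^+)$ are disjoint, since $r(a_C)+d<r(b_C)-d$. By Lemma 7(b), the path has an internal white vertex $y_C$. By Lemma 7(a), both $(a_C^-,y_C)$ and $(y_C,b_C^+)$ belong to $D$. By the definition of $D$, so do $(a_C,y_C)$ and $(y_C,b_C)$. Lemma 5(b) now shows that $y_C$ is a white vertex of $H$ with $(a_C,y_C)\in M$. Thus $y_C$ is a variable of $C$.

Suppose that $y_C=y_{C'}$ for clauses of opposite signs. By Observation 1 we may assume, exchanging $C$ and $C'$ if necessary, that $(a_C^-,b_{C'}^+)\in D^*$. Both ends are within distance $2\rho$ of $y_C$, so this arc belongs to $D$ by Lemma 7(a). Hence $(a_C,b_{C'})\in M\cup B$, which is false for clauses of opposite signs.

We can therefore set $y_C$ to true for all positive clauses $C$ and all other variables to false. This satisfies $\phi$. ∎

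The *blow-up* $F\boxtimes K_k$ of a graph $F$ replaces each vertex by a $k$-clique and each edge by a complete bipartite graph. The instance before folding gives the following.

**Corollary 9.** *For an absolute constant $\kappa$, all six variants are NP-complete on solid graphs that are subgraphs of $W\boxtimes K_\kappa$, where $W$ is planar of maximum degree three.*

*Proof.* The solid graph $G$ of the digraph $D$ above has this form. We showed that $D$ has a happy realization if $\phi$ is satisfiable. Conversely, a realization of $D$ gives a solution by Lemma 5(d). Let $y_C$ be the second vertex of a temporal $a_C$–$b_C$ path in $H$. It is a variable of $C$. By Observation 1, clauses of opposite signs obtain different variables, so $\phi$ is satisfiable. ∎

## 6 Parameterizing by Treewidth and Maximum Degree

**Theorem 10.** *Each variant of RGR can be solved in time $2^{2^{O(\Delta^2w)}}n^{O(1)}$, where $w$ and $\Delta$ are the treewidth and the maximum degree of the solid graph. A realization is returned if one exists.*

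### 6.1 The Algorithm

A small cut of the solid graph may be crossed by quadratically many arcs of $D$, so we cannot record how each pair is connected. Instead, we record which kinds of connection to the cut occur.

**Definitions and notation.** Let $G$ be the solid graph. By Lemma 2, we only consider labelings with at most $4\Delta$ labels per edge.

For $X\subseteq V$, let $E_X$ be the set of edges with an endpoint in $X$, and let $\delta(X)$ be the set of edges with exactly one endpoint in $X$. The other edges of $E_X$ are *inner*. An *$X$-labeling* is a labeling of $E_X$ that obeys the restrictions of the variant, where properness is required only at vertices of $X$.

The time edges on $\delta(X)$ are the *ports* of the labeling. A port is named by its edge and the index of its label among the labels of that edge. In the following definitions, the sequence of inner edges may be empty.

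- For $s\in X$, $\mathrm{out}(s)$ is the set of ports $p$ such that a temporal walk from $s$ uses inner edges and then leaves $X$ through $p$.
- For $t\in X$, $\mathrm{in}(t)$ is the set of ports $p$ such that a temporal walk enters $X$ through $p$ and then reaches $t$ along inner edges.
- A pair $(p,p')$ of ports is *linked* if a temporal walk enters through $p$, uses inner edges, and leaves through $p'$.

Let $N^+_X(s)$ and $N^-_X(t)$ be the sets of out-neighbors of $s$ and in-neighbors of $t$ in $D$ that lie outside $X$. An $X$-labeling is *sound* if:

- every pair of distinct vertices connected by a temporal walk of inner edges belongs to $D$;
- $\mathrm{out}(s)=\mathrm{out}(s')$ implies $N^+_X(s)=N^+_X(s')$, and $\mathrm{in}(t)=\mathrm{in}(t')$ implies $N^-_X(t)=N^-_X(t')$.

The restriction of a realization to $E_X$ is sound. The *signature* of a sound $X$-labeling consists of:

1. the names of the ports and the order of their labels, including ties;
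2. the set of linked pairs;
3. the sets $\{(\mathrm{out}(s),N_X^+(s)):s\in X\}$ and $\{(\mathrm{in}(t),N_X^-(t)):t\in X\}$;
4. the set of triples $(\mathrm{out}(s),\mathrm{in}(t),D_{st})$, taken over distinct $s,t\in X$ with no temporal $s$–$t$ walk of inner edges. Here $D_{st}\in\{0,1\}$ indicates whether $(s,t)\in D$.

Soundness and signatures can be computed in polynomial time.

There are at most $b=4\Delta|\delta(X)|$ ports. If some sound $X$-labeling exists, then there are at most $2^b$ different sets $N_X^+(s)$ and at most $2^b$ different sets $N_X^-(t)$. These sets depend only on $D$ and $X$. Items 3 and 4 thus consist of subsets of fixed sets of size $O(4^b)$, and the number of signatures is $2^{2^{O(b)}}$.

**Lemma 11.** *Let $\lambda$ realize $D$, and let $\mu$ be a sound $X$-labeling with the same signature as the restriction of $\lambda$ to $E_X$. Retime $\mu$ to agree with $\lambda$ on $\delta(X)$. Then replacing $\lambda$ by $\mu$ on $E_X$ gives a realization $\lambda'$ of $D$.*

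*Proof.* The retiming exists by item 1, and $\lambda'$ obeys the restrictions of the variant.

Define the *source type* of $s$ to be $\mathrm{out}(s)$ if $s\in X$, and $s$ itself otherwise. Define the *target type* of $t$ in the same way using $\mathrm{in}(t)$. Cut a temporal walk at its ports. This shows that the existence of an $s$–$t$ walk using at least one port is determined by the two types, the labels on non-inner edges, and the linked pairs. By item 2, it is the same function of the two types for $\lambda$ and for $\lambda'$.

Consider distinct vertices $s,t$. If both lie outside $X$, their types are unchanged, and so are all walks between them that use no port. Hence $\lambda'$ treats $(s,t)$ correctly.

If $s\in X$ and $t\notin X$, item 3 provides $s'\in X$ with $N_X^+(s')=N_X^+(s)$ whose source type under $\lambda$ is that of $s$ under $\lambda'$. Then
$$(s,t)\in R(\lambda')\iff(s',t)\in R(\lambda)\iff(s',t)\in D\iff(s,t)\in D.$$
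The case $s\notin X$, $t\in X$ is symmetric.

Finally, let $s,t\in X$. If $\mu$ has an $s$–$t$ walk of inner edges, then $(s,t)\in D$ by soundness. Otherwise, item 4 provides a pair $(s',t')$ with $D_{s't'}=D_{st}$ that, under $\lambda$, has the same types and no walk of inner edges. Then $(s,t)\in R(\lambda')$ if and only if $(s',t')\in R(\lambda)$, which holds if and only if $(s,t)\in D$. ∎

*Proof of Theorem 10.* Compute a nice tree decomposition of width $w$ with an empty root bag, in time $2^{O(w^3)}n^{O(1)}$ [2, 5]. For each of its nodes, let $X$ be the set of vertices that occur below the node but not in its bag. Every edge of $\delta(X)$ ends in the bag, so $|\delta(X)|\le\Delta(w+1)$. Thus $V$ is built from singletons by disjoint unions, and every set $X$ that occurs has at most $b=4\Delta^2(w+1)$ ports.

For each such set we compute a family $\mathcal F_X$ of sound $X$-labelings with distinct signatures, maintaining the following invariant.

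> For every realization $\lambda$, some member of $\mathcal F_X$ can be retimed to agree with $\lambda$ on $\delta(X)$, so that substituting it on $E_X$ gives a realization.

For a singleton, enumerate all labelings up to retiming. They have at most $4\Delta^2$ time edges, and the invariant is immediate.

Let $X$ be the disjoint union of $X_1$ and $X_2$. For all $\mu_1\in\mathcal F_{X_1}$ and $\mu_2\in\mathcal F_{X_2}$, enumerate the $2^{O(b)}$ ways to interleave their port labels, allowing ties. Realize each interleaving by retiming $\mu_1$ and $\mu_2$. If they then agree on the edges between $X_1$ and $X_2$, form their union. Keep one sound union for each signature, and renumber its labels by consecutive integers.

To verify the invariant, take a realization and apply the invariant first for $X_1$ and then for $X_2$. The second substitution changes no edge of $E_{X_1}$. We obtain a realization $\lambda$ whose restrictions to $E_{X_1}$ and $E_{X_2}$ are retimings of some $\mu_1\in\mathcal F_{X_1}$ and $\mu_2\in\mathcal F_{X_2}$.

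The algorithm forms a union $\nu$ of $\mu_1$ and $\mu_2$ whose ports are interleaved as in $\lambda$. The labelings $\nu$ and $\lambda$ order the time edges at each vertex of $X$ in the same way, and also order the ports of $X$ in the same way. So $\nu$ is sound and has the same signature as $\lambda$ on $E_X$. Lemma 11 applies to the labeling kept for this signature, which proves the invariant.

For $X=V$, the invariant says that $D$ is realizable if and only if some member of $\mathcal F_V$ realizes it. We test this directly. Each of the fewer than $n$ unions takes time $2^{2^{O(b)}}n^{O(1)}$. ∎

**Remark.** For strict paths and arbitrary labelings, [8, Section 7.2] gives a polynomial-time reduction that changes only the trees attached to the 2-core of the solid graph. It shrinks the tree at a vertex of degree $d$ in the 2-core to $O(d)$ vertices. For this variant, $\Delta$ in Theorem 10 can therefore be taken to be the maximum degree of the 2-core. A graph with feedback edge set number $k$ has treewidth at most $k+1$, and its 2-core has maximum degree at most $2k$. So Theorem 10 extends the tractability result of [8] to a smaller parameter, at the price of a larger running time.

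### 6.2 The Double Exponential Is Necessary

A graph has *bandwidth* at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ places apart. Treewidth is at most bandwidth.

**Theorem 12.** *Unless the ETH fails, no variant of RGR can be solved in time $2^{2^{o(b)}}n^{O(1)}$, where $b$ is the bandwidth of the solid graph. This holds even for bipartite solid graphs of maximum degree six.*

*Proof.* Let $\phi$ be a 3-CNF formula of size $N$ with $k$ variables. We construct an equivalent instance with $O(N\log N)$ vertices and bandwidth $O(\log N)$. An algorithm as in the statement would then solve 3-SAT in time $2^{N^{o(1)}}$.

**The graph $H$.** Let $L$ contain a vertex for each of the $2k$ literals, and let $O$ contain a vertex for each occurrence of a literal in a clause. Number $L$ by $1,\dots,2k$, with the two literals of each variable consecutive. Number $O$ by $2k+2,\dots,K$, with the occurrences in each clause consecutive.

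Add a path $z_1,\dots,z_{2K}$, called the *spine*, and join the vertex numbered $i$ to $z_{2i}$. Attach two pendant vertices $g,g'$ to $z=z_{4k+2}$. For each variable add a vertex adjacent to its two literals, and call the set of these vertices $S$. For each clause add a vertex adjacent to its occurrences, and call the set of these vertices $Y$.

The graph $H$ is bipartite and has maximum degree four. Listing its vertices along the spine gives an order of constant bandwidth.

**Demands and mask.** Let $Z=\{z_1,\dots,z_{4k+2}\}$, and let $Z'$ be the rest of the spine. Arrange $V(H)$ in the blocks
$$S,\quad L,\quad Z,\quad \{g\},\quad \{g'\},\quad Z',\quad O,\quad Y.$$
The demands are $B=(S\times\{g\})\cup(\{g'\}\times Y)$. A pair $(l,o)\in L\times O$ is a *conflict* if $o$ is an occurrence of the negation of $l$. The mask $M$ consists of:

- both orientations of every edge;
- all pairs $(z_i,z_j)$ with $i<j$;
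- all pairs from an earlier block to a later block, except demands and conflicts.

The conditions of Definition 3 hold, and $(g',g)\notin M\cup B$.

**The digraph $Q$.** The third part of $M$ is a union of $O(\log N)$ *rectangles* $U\times U'$. This needs an argument only for $L\times O$. Give the literals distinct binary codes of length $\lceil\log_2 2k\rceil$, and give each occurrence the code of the negation of its literal. A pair is not a conflict exactly when its codes differ in some position. Each position contributes two rectangles.

For each $u\in V(H)$, create a directed path of *exit nodes* starting from $u^-$ and a directed path of *entry nodes* leading to $u^+$. Each path has one node for every rectangle, one for every edge at $u$, and one for the spine order. Connect these nodes as follows.

- For each orientation $(u,w)$ of an edge, add an arc from the corresponding exit of $u$ to the corresponding entry of $w$.
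- For the spine order, create a directed path with two consecutive nodes for each $z_i$, in the order of the spine. The first has an arc to the entry of $z_i$. The second receives an arc from the exit of $z_i$.
- For each rectangle $U\times U'$, create a directed path that runs through the order of $V(H)$ forwards and then backwards, with one node per vertex in each pass. The exit of each $u\in U$ has an arc to its node in the first pass. The node of each $w\in U'$ in the second pass has an arc to the entry of $w$.

This digraph is acyclic, has total degree at most three, and defines the mask $M$.

Let $G$ and $D$ be given by Lemma 5. Then $G$ is bipartite of maximum degree at most six. Each node of $Q$ was created for a vertex of $H$; assign it to that vertex, and assign subdivision vertices with the tail of their arc. Each vertex of $H$ receives $O(\log N)$ vertices. Every edge of $G$ joins vertices assigned to places at bounded distance in the order of $V(H)$. This gives the stated size and bandwidth.

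By Lemma 5, it remains to show that a satisfying assignment gives a happy solution, and that any solution gives a satisfying assignment.

$(\Rightarrow)$ Fix a satisfying assignment and choose a true occurrence in each clause. Give distinct increasing labels to the following edges, in this order, and leave all others unlabeled:

1. the edges between $S$ and true literals;
2. the edges between true literals and the spine;
3. the spine from $z_1$ to $z$, then $zg$, then $zg'$, then the rest of the spine in order;
4. the edges between the spine and chosen occurrences;
5. the edges between chosen occurrences and $Y$.

All demands are realized. Consider a temporal path with at least two edges. It cannot start in $O\cup Y$, and it cannot end in $S\cup L$. If it starts at $g$ or $g'$, it ends in a later block. If it starts on the spine and first moves backwards, it can only continue into $O\cup Y$. If it starts on the spine and first moves forwards, it ends further along the spine or in a later block. So every such path ends in a later block or later on the spine. It does not join a conflict, since only true literals and true occurrences have labeled edges. The labeling is therefore a happy solution.

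$(\Leftarrow)$ Take a solution, with strict or non-strict paths. For each $s\in S$, choose a temporal path from $s$ to $g$. Its second vertex is a literal $l_s$ of the variable of $s$. Set this literal to true.

For each $y\in Y$, choose a temporal path from $g'$ to $y$. Its penultimate vertex is an occurrence $o_y$ in the clause of $y$.

For all $s$ and $y$, the subpaths from $l_s$ to $g$ and from $g'$ to $o_y$ both pass through $z$. Since $g'$ does not reach $g$, Observation 1 shows that $l_s$ reaches $o_y$. So $(l_s,o_y)$ is not a conflict. Hence no $o_y$ is the negation of a true literal, and every clause is satisfied. ∎

## 7 A Dichotomy for Classes of Solid Graphs

For a graph class $\mathcal C$, let $\mathcal C^{(k)}$ consist of all subgraphs of $F\boxtimes K_k$ with $F\in\mathcal C$. Passing to $\mathcal C^{(k)}$ makes room for gadgets of constant size while keeping the large-scale structure of the class.

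**Theorem 13.** *Let $\mathcal C$ be closed under topological minors, and consider any of the six variants. If $\mathcal C$ has bounded treewidth and bounded degree, then RGR is polynomial-time solvable on solid graphs from $\mathcal C^{(k)}$ for every $k$. Otherwise it is NP-complete on solid graphs from $\mathcal C^{(k)}$ for some $k$.*

*Proof.* For fixed $k$, blow-ups preserve bounded treewidth and bounded degree. The first statement thus follows from Theorem 10.

If $\mathcal C$ has unbounded degree, it contains all stars. Then $\mathcal C^{(c)}$ contains all graphs with a vertex cover of size $c$, and Theorem 6 applies.

If $\mathcal C$ has unbounded treewidth, then every planar graph is a minor of some member of $\mathcal C$, by the grid theorem [14]. A minor of maximum degree three is also a topological minor. So $\mathcal C$ contains all planar graphs of maximum degree three, and Corollary 9 applies. ∎

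Trees illustrate the role of the blow-up. They are tractable despite their unbounded degree [8], but a bounded blow-up of a star is already hard.

## 8 Conclusion

Up to bounded blow-ups, bounded treewidth together with bounded degree is exactly what makes undirected RGR tractable on classes closed under topological minors, unless P = NP. The boundary is the same for all six variants. For every fixed degree bound of at least six, the optimal dependence on the treewidth under the ETH is $2^{2^{\Theta(w)}}$.

Our results do not locate the small constants at which hardness begins. The constant $c$ in Theorem 6 is large, and we made no attempt to optimize it. It would be interesting to know the least vertex cover number, treewidth and maximum degree for which each variant is NP-hard, and whether hardness persists on planar solid graphs. We also do not know whether the dependence on $\Delta$ in Theorem 10 can be improved.
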